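# Amenability of algebras of compact operators without approximate diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grønbæk, Johnson and Willis proved that the algebra $\mathcal K(X)$ of compact operators is amenable whenever the Banach space $X$ has their property $(\mathbb A)$. We prove this theorem directly from the definition of amenability. One explicit formula implements a given derivation on the span of a finite group, and a weak\* limit finishes the argument. The only outside result used in this proof is the Banach–Alaoglu theorem.

## 0. Introduction

Johnson [J1] called a Banach algebra amenable when its first cohomology with coefficients in every dual module vanishes. He showed that, for $L^1(G)$, this condition characterizes the amenable groups. He also verified it for $\mathcal K(\ell_p)$, $1<p<\infty$, and asked about the compact operators on other spaces.

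The main theorem of Grønbæk, Johnson and Willis [GJW, Theorem 4.2] gives a general sufficient condition: $\mathcal K(X)$ is amenable if $X$ has an approximation property with symmetries, called property $(\mathbb A)$. They showed that all spaces $C(K)$ and $L_p(\mu)$ have this property, as do the spaces with a shrinking subsymmetric basis.

Their proof has three stages.

1. The average of $g\otimes g^{-1}$ over a finite irreducible matrix group is shown to be a diagonal for the matrix algebra.
2. These diagonals are lifted to an approximate diagonal in a projective tensor product.
3. Amenability is deduced from Johnson's theorem on approximate diagonals [J2, Lemma 1.2 and Theorem 1.3].

All the work with derivations is contained in the third stage. The usual proof of the theorem quoted there first reduces to essential modules [J1, Proposition 1.8], using Cohen's factorization theorem and weak\* limits of an approximate identity. It then finds the implementing element by a further limit. The later treatments known to us keep this route. Runde's survey [R] describes the same construction, and the more general criterion of Blanco and Grønbæk [B&G, Corollary 3.3] also rests on Johnson's theorem.

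The proof given here needs no tensor products, diagonals, factorization theorem or reduction of the module. The point is to solve the problem exactly on each finite group before any limit is taken. The identity of the group is an idempotent, and so its failure to act as an identity on the module can be corrected by a single term. This is done in Section 2, and the theorem follows in Section 3. Section 4, which is not needed for the main theorem, treats an extension stated without proof in [GJW].

The ingredients are classical. Derivations of finite dimensional semisimple complex algebras are inner by Hochschild's theorem [H]. Averaging a cocycle over a group is the method of Kadison and Ringrose [K&R] and of [J1, Theorem 2.5]. The use of finite matrix groups, and of the compressions $P_\lambda TP_\lambda$, is taken from [GJW], which builds on [J1, Proposition 6.1]. Bounded nets of inner derivations were used to study amenability by Gourdeau [G]. Our contribution is to combine these so that the theory of approximate diagonals drops out.

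We end the introduction with the definition. A *Banach bimodule* over a Banach algebra $\mathcal A$ is a Banach space $Y$ with a bimodule structure for which $\|a.y\|$ and $\|y.a\|$ are at most $C\|a\|\|y\|$, for some constant $C$. The formulas
$$\langle y,a.y^*\rangle=\langle y.a,y^*\rangle,\qquad \langle y,y^*.a\rangle=\langle a.y,y^*\rangle$$
make $Y^*$ a Banach bimodule with the same constant, on which each $a$ acts weak\* continuously. A *derivation* is a linear map $D$ from $\mathcal A$ to a bimodule satisfying $D(ab)=a.D(b)+D(a).b$. It is *inner* if it has the form
$$\delta_z(a)=a.z-z.a$$
for some $z$ in the bimodule. Note that $\|\delta_z\|\le 2C\|z\|$.

**Definition 0.1.** $\mathcal A$ is *amenable* if all continuous derivations from $\mathcal A$ into duals of Banach $\mathcal A$-bimodules are inner.

This is the definition adopted in [GJW].

## 1. Notation

Scalars are complex. We write $\mathcal F(X)$ for the norm closure of the finite rank operators on $X$, and $T^a$ for the adjoint of $T$. The symbol $x\otimes x^*$ means the rank one operator $\xi\mapsto\langle \xi,x^*\rangle x$.

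Vectors $x_1,\dots,x_n\in X$ and functionals $x_1^*,\dots,x_n^*\in X^*$ determine a linear map
$$E:M_n(\mathbb C)\to\mathcal F(X),\qquad E\big((a_{ij})\big)=\sum_{i,j}a_{ij}\,x_i\otimes x_j^*.$$
The system is *biorthogonal* if $\langle x_i,x_j^*\rangle$ is $1$ for $i=j$ and $0$ otherwise. In that case $E$ is multiplicative.

As in [GJW], an *irreducible matrix group* is a finite group of invertible $n\times n$ matrices whose linear span is $M_n(\mathbb C)$. A *group in an algebra* $\mathcal A$ is a subset which forms a group under the product of $\mathcal A$. Its identity may be any idempotent of $\mathcal A$, and inverses are taken within the group.

## 2. Derivations on the span of a finite group

The following lemma contains all the algebra we need. Nothing is assumed about how $e$ acts on the module.

**Lemma 2.1.** *Let $\mathcal G$ be a finite group in an algebra $\mathcal A$, with identity $e$, and let $D$ be a derivation from $\mathcal A$ into any bimodule. Put*
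$$z=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}g.D(g^{-1})\;-\;D(e).e. \tag{2.1}$$
*Then $D=\delta_z$ on the linear span of $\mathcal G$.*

*Proof.* Write $z=u-v$, where $u$ is the average and $v=D(e).e$. Fix $h\in\mathcal G$. The substitution $k=hg$ gives
$$h.u=\frac1{|\mathcal G|}\sum_{k\in\mathcal G}k.D(k^{-1}h)=u.h+e.D(h).$$
Since $e^2=e$, we also have $v=D(e)-e.D(e)$. The two expressions for $v$ give $v.h=D(e).h$ and $h.v=0$. Therefore
$$h.z-z.h=e.D(h)+D(e).h=D(eh)=D(h),$$
and the lemma follows by linearity. ∎

**Remark 2.1.a.** For $\mathcal G=\{e\}$, formula (2.1) is the familiar expression $e.D(e)-D(e).e$ which implements a derivation at an idempotent. The term $D(e).e$ is what replaces the reduction to essential modules. It cannot be omitted, since the average is zero whenever the left action is zero.

## 3. Amenability from property $(\mathbb A)$

We first state the hypothesis, which is that of [GJW, Definition 4.1].

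**Definition 3.1.** A Banach space $X$ has *property $(\mathbb A)$* if it admits a net of finite biorthogonal systems $(x_{i,\lambda},x^*_{i,\lambda})_{i=1}^{n_\lambda}$ whose associated maps $E_\lambda$ and projections $P_\lambda=E_\lambda(I)$ satisfy:

(i) $\|P_\lambda x-x\|\to0$ for every $x\in X$;

(ii) $\|P_\lambda^ax^*-x^*\|\to0$ for every $x^*\in X^*$;

(iii) there are a constant $K$ and irreducible matrix groups $\mathcal G_\lambda\subseteq M_{n_\lambda}(\mathbb C)$ such that $\|E_\lambda(g)\|\le K$ for all $\lambda$ and all $g\in\mathcal G_\lambda$.

**Theorem 3.2** (Grønbæk, Johnson and Willis). *If $X$ has property $(\mathbb A)$, then $\mathcal F(X)$ is amenable and coincides with $\mathcal K(X)$.*

*Proof.* Since $E_\lambda$ is multiplicative, $E_\lambda(\mathcal G_\lambda)$ is a finite group in $\mathcal F(X)$. Its elements, including its identity $P_\lambda$, have norm at most $K$. Its span is the range of $E_\lambda$, and so contains
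$$P_\lambda TP_\lambda=E_\lambda\big((\langle Tx_{j,\lambda},x^*_{i,\lambda}\rangle)_{i,j}\big)$$
for every $T\in\mathcal F(X)$. Moreover, $P_\lambda TP_\lambda\to T$ in norm. For $T=x\otimes x^*$ this follows from (i) and (ii), because $P_\lambda TP_\lambda=P_\lambda x\otimes P_\lambda^ax^*$. It extends to $\mathcal F(X)$ by linearity and the bound $\|P_\lambda\|\le K$.

Let $D:\mathcal F(X)\to Y^*$ be a continuous derivation, where $Y$ is a Banach bimodule with constant $C$. Define $z_\lambda\in Y^*$ by (2.1), using the group $E_\lambda(\mathcal G_\lambda)$. Then $\|z_\lambda\|\le 2CK^2\|D\|$. By Lemma 2.1, $D-\delta_{z_\lambda}$ vanishes at $P_\lambda TP_\lambda$. Hence
$$\|D(T)-\delta_{z_\lambda}(T)\|\le\big(\|D\|+2C\|z_\lambda\|\big)\,\|T-P_\lambda TP_\lambda\|\longrightarrow0\qquad(T\in\mathcal F(X)).$$
By the Banach–Alaoglu theorem, a subnet of $(z_\lambda)$ converges weak\* to some $z\in Y^*$. Along this subnet $\delta_{z_\lambda}(T)\to\delta_z(T)$ weak\* for every $T$. Thus $D=\delta_z$, and $\mathcal F(X)$ is amenable.

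Finally, the net $(P_\lambda)$ is bounded, so the convergence in (i) is uniform on compact sets. Therefore $P_\lambda T\to T$ in norm for every compact $T$, and $\mathcal K(X)=\mathcal F(X)$. ∎

**Remark 3.2.a.** The second paragraph of the proof makes no use of matrices or of the space $X$. It shows that a Banach algebra $\mathcal A$ is amenable whenever it contains a uniformly bounded net of finite groups $\mathcal H_\lambda$ such that $\operatorname{dist}(a,\operatorname{span}\mathcal H_\lambda)\to0$ for each $a\in\mathcal A$.

## 4. Systems which are not biorthogonal

It is stated without proof in [GJW, Remark 4.2.a] that biorthogonality may be replaced by a condition on traces. The operators $P_\lambda$ are then no longer idempotent, but a variant of (2.1) still works. We prove a version which also covers the $\mathcal L_p$-spaces. The use of two pairs of maps follows [B&G, Example 3.6].

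**Theorem 4.1.** *Let $(P_\lambda)$ be a bounded two-sided approximate identity for $\mathcal F(X)$, and let $K>0$. Suppose that for each $\lambda$ there are an integer $n$, an irreducible matrix group $\mathcal G\subseteq M_n(\mathbb C)$, and bounded operators $U,U':\mathbb C^n\to X$ and $V,V':X\to\mathbb C^n$ such that*
$$UV=P_\lambda,\qquad \operatorname{tr}(V'U')=n,\qquad \|UgV'\|\,\|U'g^{-1}V\|\le K\quad(g\in\mathcal G).$$
*Then $\mathcal F(X)$ is amenable.*

*Proof.* We suppress the index $\lambda$. Given a continuous derivation $D:\mathcal F(X)\to Y^*$, put
$$u=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}(UgV').D(U'g^{-1}V),\qquad z=(2-P).u-(1-P).D(P),$$
where scalars act on $Y^*$ in the usual way. Both nets are bounded.

The average of the matrices $gV'U'g^{-1}$ commutes with $\mathcal G$, and hence with $M_n(\mathbb C)$. It has trace $n$, so it equals $I$. Thus the average of $(UgV')(U'g^{-1}V)$ is $P$. We also have
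$$\sum_{g}(UagV').D(U'g^{-1}V)=\sum_g(UgV').D(U'g^{-1}aV)\qquad(a\in M_n(\mathbb C)).$$
This holds by substitution when $a\in\mathcal G$, and by linearity in general. Fix $T\in\mathcal F(X)$ and take $a=VTU$. Since $Ua=PTU$ and $aV=VTP$, the derivation identity gives
$$PT.u=u.TP+P.D(TP).$$

Write $\approx$ between two nets whose difference tends to $0$ in norm. Since $PT\approx T\approx TP$, we obtain
$$T.u-u.T\approx P.D(T),\qquad D(P).T=D(PT)-P.D(T)\approx(1-P).D(T).$$
Also $T(2-P)\approx(2-P)T$ and $T(1-P)\approx0$. Consequently
$$
\begin{aligned}
T.z-z.T&\approx(2-P).(T.u-u.T)+(1-P).D(P).T\\
&\approx\big((2-P)P+(1-P)^2\big).D(T)=D(T).
\end{aligned}
$$
As in Theorem 3.2, any weak\* cluster point of the net $z$ implements $D$. ∎

The remark in [GJW] is the case $\tau_\lambda\to1$ of the next result.

**Corollary 4.2.** *Suppose that a net of finite systems, not necessarily biorthogonal, satisfies (i)–(iii) of Definition 3.1. Put $\tau_\lambda=n_\lambda^{-1}\sum_i\langle x_{i,\lambda},x^*_{i,\lambda}\rangle$. If $\liminf|\tau_\lambda|>0$, then $\mathcal F(X)$ is amenable.*

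*Proof.* Passing to a tail, we may assume that $\inf|\tau_\lambda|>0$. The net $(P_\lambda)$ is bounded by (iii). It is a two-sided approximate identity by (i) and (ii), as one checks on rank one operators. Put
$$U(t_1,\dots,t_{n_\lambda})=\sum_it_ix_{i,\lambda},\qquad Vx=\big(\langle x,x^*_{j,\lambda}\rangle\big)_j.$$
Then $E_\lambda(a)=UaV$ and $\operatorname{tr}(VU)=n_\lambda\tau_\lambda$. Theorem 4.1 applies with $U'=\tau_\lambda^{-1}U$ and $V'=V$. ∎

We also recover [GJW, Theorem 6.4] without the results on direct sums used there.

**Corollary 4.3.** *If $X$ is an $\mathcal L_p$-space, $1\le p\le\infty$, then $\mathcal F(X)$ is amenable.*

*Proof.* We use the same two facts about these spaces as [GJW].

First, by [L&R, Theorem III(c)], there is a constant $c$ with the following property. Each finite dimensional subspace of $X$ lies in the range of a finite rank projection $Q$ with $\|Q\|\le c$, whose range is within Banach–Mazur distance $c$ of some $\ell_p^n$.

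Second, $X^*$ is an $\mathcal L_q$-space for the conjugate index $q$ [L&R, Theorem III(a)], and so has the bounded approximation property. By [G&W, Theorem 3.3], this implies that $\mathcal F(X)$ has a bounded two-sided approximate identity $(P_\lambda)$. By density we may take each $P_\lambda$ to have finite rank.

Choose $Q$ for the range of $P_\lambda$, and an isomorphism $U:\ell_p^n\to QX$ with $\|U\|\|U^{-1}\|\le c$. Put $U'=U$, $V=U^{-1}P_\lambda$ and $V'=U^{-1}Q$. Then $UV=P_\lambda$ and $V'U'=I$. Let $\mathcal G$ be the group of signed permutation matrices. It acts isometrically on $\ell_p^n$, and it spans $M_n(\mathbb C)$ because each matrix unit is half the difference of two of its elements. Theorem 4.1 applies with $K=c^3\sup_\lambda\|P_\lambda\|^{}$. ∎

## 5. Conclusion and an open question

The sufficiency of property $(\mathbb A)$ comes down to formula (2.1) and weak\* compactness. Approximate diagonals remain the natural tool for drawing consequences from amenability, as in [B&G], but they are not needed to establish it for these spaces.

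The argument gives no information about the converse, which is raised in [GJW, Question 7.3] and discussed in [B&G] and [B]. We do not know the answer.

**Question 5.1.** If $\mathcal F(X)$ is amenable, must $X$ have property $(\mathbb A)$?
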